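\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\li}{li}

\begin{document}

\title{An optimal generalized prime approximation procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the non-decreasing functions $F$ below an arbitrary given majorant can be approximated by discrete Beurling prime systems $\MP=\{p_j\}$, the error being $\sum_{p_j\le x}p_j^{-\I t}-\int_1^x u^{-\I t}\dif F(u)$. For each $F$, a single system with $|\pi_{\MP}-F|<1$ obeys our bound for all $x$ and $t$. On the class of such $F$, the bound is optimal up to absolute constants in the whole range. This sharpens the random approximation theorem of F.~Broucke and J.~Vindas and removes its growth hypothesis. Under the Chebyshev bound, and with $X=x/\log(x+1)$, the optimal error for $|t|\le T$ has order $\sqrt{T\log(2X/T)}$ if $1\le T\le X$ and $\sqrt{X\log(2T/X)}$ if $X\le T\le \e^{X}$.

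As an application, we find the smallest possible order of $\log\zeta_{\MP}$ to the left of the critical line for systems with very regular primes.
\end{abstract}

\maketitle

\section{Introduction}

Many extremal examples in the theory of Beurling generalized numbers are built in two steps. One first designs a continuous prime distribution with the required properties, and then replaces it by a discrete one. Diamond, Montgomery, and Vorhauer \cite{DMV} introduced a random selection to perform the second step, and their method was refined by Zhang \cite{Zhang} (see also \cite{DZ}). The strongest version known to us is due to Broucke and Vindas \cite{BV}.

To state it, we recall that a generalized prime system \cite{Beurling} is a sequence $\MP$ of real numbers $1<p_1\le p_2\le\dots$ tending to $\infty$. Its counting function is $\pi_{\MP}$ and its zeta function is $\zeta_{\MP}(s)=\prod_j(1-p_j^{-s})^{-1}$. By a \emph{template} we mean an unbounded, non-decreasing, right-continuous function $F$ on $[1,\infty)$ with $F(1)=0$. Given $\MP$ and $F$, we write
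\[
E(x,t)=\sum_{p_j\le x}p_j^{-\I t}-\int_{(1,x]}u^{-\I t}\dif F(u).
\]

\begin{theorem}[Broucke, Vindas {\cite[Theorem 1.2]{BV}}]\label{th: BV}
Every template with $F(x)\ll x/\log x$ admits a generalized prime system for which $|\pi_{\MP}(x)-F(x)|\le 2$ and
\begin{equation}\label{eq: BV}
E(x,t)\ll \sqrt{x}+\sqrt{\frac{x\log(|t|+1)}{\log(x+1)}}\qquad (x\ge1,\ t\in\R).
\end{equation}
For continuous $F$, one can have distinct primes and $|\pi_{\MP}(x)-F(x)|\le1$.
\end{theorem}

The estimate for $E(x,t)$ is what carries analytic information from the template over to $\zeta_{\MP}$. Theorem \ref{th: BV} is used in this way in \cite{BDR,BDV}, and related random constructions appear in \cite{BKP,BW}. A variant for certain other majorants of polynomial growth is given in \cite[Remark 2.3]{BV}.

Our purpose is to find the best bound that can stand in the place of \eqref{eq: BV}. Under the hypotheses of Theorem \ref{th: BV} the answer is as follows. For $x,T\ge1$, put $X=x/\log(x+1)$ and
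\[
\Phi(x,T)=\begin{cases}
\sqrt{T\log(2X/T)}&\text{if }T\le X,\\
\sqrt{X\log(2T/X)}&\text{if }X<T\le \e^{X},\\
X&\text{if }T>\e^{X}.
\end{cases}
\]

\begin{theorem}\label{th: Chebyshev}
Every template with $F(x)\ll x/\log x$ admits a generalized prime system for which $|\pi_{\MP}(x)-F(x)|<1$ and
\[
\sup_{|t|\le T}|E(x,t)|\ll\Phi(x,T)\qquad(x\ge1,\ T\ge1).
\]
Conversely, given any sequences $x_i\to\infty$ and $T_i\ge1$, there is a continuous template with $F(x)\le x/\log(x+1)$ such that every generalized prime system satisfies
\[
\limsup_{i\to\infty}\frac{1}{\Phi(x_i,T_i)}\sup_{|t|\le T_i}|E(x_i,t)|>0.
\]
\end{theorem}

Compared with \eqref{eq: BV}, this saves a power of $x$ when $T\le x^{1-\eps}$, and an unbounded factor whenever $T\le x^{1+o(1)}$. It also shows that \eqref{eq: BV} has the correct order for $x^{1+\eps}\le T\le \e^X$.

The Chebyshev bound can in fact be replaced by any other. We call $A\colon[1,\infty)\to[0,\infty)$ a \emph{majorant} if it is unbounded, non-decreasing, and right-continuous. Majorants and templates are extended by $0$ to $(0,1)$. For $x\ge1$ and $T>0$, let $R$ be the largest integer $r\ge0$ such that $A(x\e^{-r/T})\ge r$, and set
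\begin{equation}\label{eq: def B}
a_k=\min\bigl\{R,\,A(x\e^{-2^{k-1}R/T})\bigr\},\qquad B_A(x,T)=1+\sum_{k=1}^{\infty}\sqrt{\lfloor a_k/k\rfloor}.
\end{equation}
Roughly speaking, $R$ is the number of points with logarithms $1/T$ apart that fit in $[1,x]$ without their counting function exceeding $A$. We have $R=a_1\ge a_2\ge\dots$, and hence $1+\sqrt R\le B_A(x,T)\le 1+2R$. The following theorem is our main result.

\begin{theorem}\label{th: main}
There are absolute constants $C,c>0$ with the following properties.
\begin{enumerate}
\item[(i)] For every template $F$ there is a generalized prime system $\MP$, contained in the support of $\mathrm{d}F$, such that $|\pi_{\MP}(x)-F(x)|<1$ and
\[
\sup_{|t|\le T}|E(x,t)|\le C\,B_A(x,T)
\]
for all $x\ge1$, all $T>0$, and all majorants $A\ge F$. If $F$ is continuous, the primes are distinct.
\item[(ii)] For every majorant $A$, every $x\ge1$, and every $T>0$, there is a template $F\le A$, continuous if $A$ is, such that every generalized prime system satisfies
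\[
\sup_{|t|\le T}|E(x,t)|\ge c\,B_A(x,T)-1.
\]
\end{enumerate}
\end{theorem}

One may always take $A=F$ in (i), so that no growth condition remains. Note also that (ii) assumes nothing about $\pi_{\MP}-F$. Our construction yields two further explicit bounds, in which the square roots are read as $0$ when $F(x)=0$.

\begin{corollary}\label{cor: explicit}
For every template $F$, the system constructed in the proof of Theorem \ref{th: main}(i) satisfies, with an absolute implied constant,
\begin{equation}\label{eq: general}
E(x,t)\ll 1+\sqrt{F(x)\log\Bigl(1+\frac{|t|\log x}{F(x)}\Bigr)}\qquad(x\ge1,\ t\in\R).
\end{equation}
If $x^{-\delta}F(x)$ is eventually non-decreasing for some $\delta>0$, it also satisfies
\begin{equation}\label{eq: regular}
E(x,t)\ll_F 1+\sqrt{F(x)\log\Bigl(1+\frac{|t|}{F(x)}\Bigr)}\le 1+\sqrt{|t|}\qquad(x\ge1,\ t\in\R).
\end{equation}
\end{corollary}

Theorem \ref{th: main}(i) and Corollary \ref{cor: explicit} are proved in Section \ref{sec: main}. From \cite{BV} we keep the idea of taking one prime from each unit of mass of $\mathrm{d}F$. Our primes are however not chosen independently. They are selected by repeated halving, a standard device in discrepancy theory \cite{LSV,Matousek}, and each halving is done with the partial colouring method of Beck \cite{Beck}, Spencer \cite{Spencer}, and Gluskin \cite{Gluskin}. It is well known that this method turns $\sqrt{n\log m}$ into $\sqrt{n\log(2m/n)}$ for $m\ge n$ bounded linear forms in $n$ signs; DeVore and Temlyakov \cite{DT} exploited this in trigonometric approximation. The difficulty here is to treat all scales of $x$ and $t$ together without any loss. We do so with partial colourings that, on each of many overlapping blocks, either vanish or colour a definite proportion of the block.

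Section \ref{sec: optimality} contains the lower bounds, which rest on Riesz products and a volume estimate, as well as the deduction of Theorem \ref{th: Chebyshev}. In Section \ref{sec: zeta} we apply \eqref{eq: regular} to systems with very regular primes. We show that, for fixed $0<\sigma<1/2$, the smallest order that $\log\zeta_{\MP}(\sigma+\I t)$ can have for such a system is exactly $|t|^{1/2-\sigma}(\log|t|)^{-\sigma}$.

\section{The main result}\label{sec: main}

In this section implied constants are absolute unless indicated otherwise, and the letters $M$ and $H$ stand for powers of two $1,2,4,\dotsc$. We begin with a form of the partial colouring lemma. Its proof is the Gaussian pigeonhole argument of Gluskin \cite{Gluskin} and Giannopoulos \cite{Giannopoulos}. For $\lambda>0$, write $g(\lambda)=-\log P(|Z|\le\lambda)$, where $Z$ is a standard normal variable.

\begin{lemma}\label{lem: partial}
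Let $S$ be a non-empty finite set, and let $\MC\subseteq\{0,1\}^S$ have at least $2^{|S|/2}$ elements. Suppose that countably many $u_i\in\R^S$ and $\lambda_i>0$ are given, with $\sum_i g(\lambda_i)\le|S|/5$. Then there is a non-zero $\chi\in\MC-\MC$ such that $|\langle\chi,u_i\rangle|\le2\lambda_i\|u_i\|_2$ for all $i$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian measure on $\R^S$, and let $K$ be the intersection of the strips $\{z:|\langle z,u_i\rangle|\le\lambda_i\|u_i\|_2\}$. By the \v{S}id\'ak--Khatri inequality \cite{Khatri,Sidak}, the Gaussian measure of an intersection of symmetric strips is at least the product of their measures. Thus $\gamma(K)\ge\e^{-|S|/5}$. Since $K$ is symmetric,
\[
\gamma(K+z)=\e^{-\|z\|_2^2/2}\int_K\cosh\langle z,w\rangle\dif\gamma(w)\ge \e^{-\|z\|_2^2/2}\gamma(K).
\]
The measures of the sets $K+z-(\frac12,\dots,\frac12)$, $z\in\MC$, therefore add up to at least $2^{|S|/2}\e^{-|S|/8-|S|/5}>1$. Two of these sets meet, which gives a non-zero element of $\MC-\MC$ in $2K$.
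\end{proof}

For the next two lemmas we fix real numbers $\alpha_1\le\beta_1\le\alpha_2\le\dots\le\alpha_N\le\beta_N$ and put
\[
v_j(t)=\e^{-\I t\alpha_j}-\e^{-\I t\beta_j},\qquad\text{so that}\quad |v_j(t)|\le\min\{2,|t|(\beta_j-\alpha_j)\}.
\]
For a non-empty $G\subseteq\{1,\dots,N\}$, let
\[
\ell(G)=\max_{j\in G}\beta_j-\min_{j\in G}\alpha_j,\qquad \Delta(G)=\max_{j\in G}(\beta_j-\alpha_j).
\]
A \emph{layer} is a finite collection of pairs $(G,M)$ with the following property: if $(G,M)$ and $(G',M')$ are distinct members with $G\cap G'\ne\varnothing$ and $M\le M'$, then $M<M'$ and $G'\subseteq G$.

\begin{lemma}\label{lem: layers}
Given finitely many layers $\MG_1,\MG_2,\dotsc$, there are signs $\eps_1,\dots,\eps_N\in\{\pm1\}$ such that for all $k$, all $(G,M)\in\MG_k$, and all $t\in\R$ we have, with $m=1+|t|\ell(G)$,
\begin{align}
\sum_{j\in G}\eps_jv_j(t)&\ll k^6\min\{1,|t|\Delta(G)\}\sqrt{M\log(2+m/M)}&&\text{if }|G|\le M,\label{eq: layer small}\\
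\sum_{j\in G}\eps_jv_j(t)&\ll k^6(mM)^{1/4}&&\text{if }m\le 2M.\label{eq: layer low}
\end{align}
\end{lemma}

\begin{proof}
We may discard the pairs with $\Delta(G)=0$. Set $\psi(u)=\sqrt{\log(1+u^2)}$. This function increases on $(0,\infty)$ and satisfies $\psi(u)\le u$ and $\psi(bu)\le b\psi(u)$ for $b\ge1$. The decreasing function $g(2\psi(u))$ is $O(\log(2/u))$ for $u\le1$ and $O(u^{-4})$ for $u\ge1$, so it is integrable on $(0,\infty)$.

The signs are assigned in rounds. Let $S\neq\varnothing$ be the set of indices that have no sign at the start of a round. To each $k$ and each $(G,M)\in\MG_k$ with $G\cap S\ne\varnothing$ we attach the numbers
\[
s=|G\cap S|,\qquad \eta=c_0k^{-2}\min\{s/M,M/s\}^{1/12},
\]
where $c_0\in(0,1)$ is a small absolute constant. Fix $j\in S$ and $k$, and list the pairs of $\MG_k$ with $j\in G$ by increasing $M$. By the layer property, $s/M$ is at least halved from each pair to the next. The corresponding values of $\eta$ thus add up to $O(c_0k^{-2})$. Summing over $k$ and $j$ gives
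\begin{equation}\label{eq: budget}
\sum_k\sum_{(G,M)}\eta s\ll c_0|S|.
\end{equation}

We first choose the set $\MC$. For each pair, label the vectors of $\{0,1\}^{G\cap S}$ so that distinct vectors at Hamming distance at most $\eta^2s$ get different labels. If this is done greedily, as in the Gilbert--Varshamov bound, the number of labels is at most
\[
\sum_{i\le\eta^2s}\binom si\le(\e/\eta^2)^{\eta^2s}\le\e^{2\eta s}.
\]
By \eqref{eq: budget} and the pigeonhole principle, if $c_0$ is small, there is a set $\MC\subseteq\{0,1\}^S$ with at least $2^{|S|/2}$ elements on which all these labels are constant. Every $\chi\in\MC-\MC$ then has the following property for each pair:
\begin{equation}\label{eq: dichotomy}
\text{on $G\cap S$, either $\chi$ vanishes or it has more than $\eta^2s$ non-zero entries.}
\end{equation}

Next we choose the linear constraints. Consider a pair $(G,M)$ and write $\ell=\ell(G)$. Let $(f_j)_{j\in G\cap S}$ be either of the two families
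\[
f_j(t)=v_j(t)\qquad\text{or}\qquad f_j(t)=\frac{v_j(t)}{t\Delta(G)}=\frac{\I}{\Delta(G)}\int_{\alpha_j}^{\beta_j}\e^{-\I ty}\dif y.
\]
For both families and every $h\in\Z$, we take the real and imaginary parts of $(f_j(h/\ell))_{j\in G\cap S}$, extended by zero to $S$, with the parameter $\lambda_h=2\psi((1+|h|)/(\eta s))$. These vectors have norm at most $2\sqrt s$, and
\[
\sum_{h\in\Z}g(\lambda_h)\le2\eta s\int_0^\infty g(2\psi(u))\dif u\ll\eta s.
\]
By \eqref{eq: budget}, if $c_0$ is small, Lemma \ref{lem: partial} applies to the constraints of all pairs together. It yields a non-zero $\chi\in\{-1,0,1\}^S$ that satisfies \eqref{eq: dichotomy} and for which each function $f=\sum_{j\in G\cap S}\chi_jf_j$ obeys $f(h/\ell)\ll\lambda_h\sqrt s$.

To pass to all real $t$, fix $\phi\in C_c^\infty(-\pi,\pi)$ equal to $1$ on $[0,1]$. Expanding $\phi(y)\e^{-\I\tau y}$ in a Fourier series gives $\e^{-\I\tau y}=\sum_h\kappa(\tau-h)\e^{-\I hy}$ for $y\in[0,1]$ and $\tau\in\R$, with a fixed Schwartz function $\kappa$. As $f$ is the Fourier transform of a finite measure on an interval of length $\ell$, we obtain
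\[
f(t)\ll\sum_{h\in\Z}|f(h/\ell)|(1+|h-t\ell|)^{-3}.
\]
Now $1+|h|\le m(1+|h-t\ell|)$, so $\lambda_h\le2\eta^{-1}(1+|h-t\ell|)\psi(m/s)$. Using both families, we conclude that
\begin{equation}\label{eq: one round}
\sum_{j\in G\cap S}\chi_jv_j(t)\ll\min\{1,|t|\Delta(G)\}\,\eta^{-1}\sqrt s\,\psi(m/s)\qquad(t\in\R).
\end{equation}
We end the round by setting $\eps_j=\chi_j$ whenever $\chi_j\ne0$. After at most $N$ rounds all signs are assigned.

Fix $(G,M)\in\MG_k$. Only the rounds in which $\chi$ does not vanish on $G\cap S$ contribute to $\sum_{j\in G}\eps_jv_j(t)$. In those among them with $H\le s<2H$, we have $\eta\asymp\eta_H\coloneqq k^{-2}\min\{H/M,M/H\}^{1/12}$. By \eqref{eq: dichotomy} there are $O(\eta_H^{-2})$ such rounds. Hence \eqref{eq: one round} gives
\[
\sum_{j\in G}\eps_jv_j(t)\ll k^6\min\{1,|t|\Delta(G)\}\sum_{H\le|G|}\max\Bigl\{\frac HM,\frac MH\Bigr\}^{1/4}\sqrt H\,\psi(m/H).
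\]
If $|G|\le M$, the last sum is at most $\sum_{H\le M}(MH)^{1/4}\psi(m/H)\ll\sqrt{M\log(2+m/M)}$. If $m\le2M$, then $\max\{H/M,M/H\}\ll(M/m)\max\{H/m,m/H\}$, and the sum is
\[
\ll(mM)^{1/4}\biggl(\sum_{H\le m}(H/m)^{1/4}\psi(m/H)+\sum_{H>m}(m/H)^{1/4}\biggr)\ll(mM)^{1/4}.\qedhere
\]
\end{proof}

A suitable choice of layers gives the estimates needed for one halving step.

\begin{lemma}\label{lem: halving}
There are signs $\eps_1,\dots,\eps_N$ such that the following holds whenever $M<n\le N$ and $t\in\R$. With $\ell=\beta_n-\alpha_{M+1}$ and $\Delta=\max_{M<j\le n}(\beta_j-\alpha_j)$,
\begin{align}
\sum_{M<j\le n}\eps_jv_j(t)&\ll\min\{1,|t|\Delta\}\sqrt{M\log(2+|t|\ell/M)}&&\text{if }n\le2M,\label{eq: halving block}\\
\sum_{M<j\le n}\eps_jv_j(t)&\ll\sqrt M&&\text{if }|t|\ell\le M.\label{eq: halving tail}
\end{align}
\end{lemma}

\begin{proof}
For every $k\ge0$ with $2^k<N$ we define two layers. In both, $M$ ranges over $2^k\le M<N$.

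Cut each set $\{M+1,\dots,2M\}$ into $2^k$ equal runs $G$ of consecutive integers. The layer $\MG_{2k+1}$ consists of the pairs $(G,|G|)$ with $G\subseteq\{1,\dots,N\}$. It is a layer because these runs are disjoint.

Call a dyadic interval $J=[i2^r,(i+1)2^r)$, $i,r\in\Z$, \emph{$M$-admissible} if $|J|\le\min J-\alpha_{M+1}$. This property passes to dyadic subintervals, and the maximal $M$-admissible intervals partition $(\alpha_{M+1},\infty)$. A maximal one satisfies $\min J-\alpha_{M+1}<3|J|$, so there are at most two of each length. Cut each of them into $2^k$ equal dyadic intervals, and denote the resulting family by $\mathcal W_{M,k}$. Put $G(J)=\{j:[\alpha_j,\beta_j]\subseteq J\}$. We let $\MG_{2k+2}$ consist of the pairs $(G(J),M)$ with $J\in\mathcal W_{M,k}$ and $G(J)\ne\varnothing$. For $M<M'$, every $M'$-admissible interval is $M$-admissible. Consequently, if $J\in\mathcal W_{M,k}$ meets $J'\in\mathcal W_{M',k}$, then $|J'|\le|J|$ and so $J'\subseteq J$. Thus $\MG_{2k+2}$ is a layer.

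Take the signs provided by Lemma \ref{lem: layers}. If $n\le2M$, the binary expansion of $n-M$ splits $\{M+1,\dots,n\}$ into runs, at most one from each $\MG_{2k+1}$. By \eqref{eq: layer small}, the sum in \eqref{eq: halving block} is
\[
\ll\min\{1,|t|\Delta\}\sum_{k\ge0}(k+1)^6\sqrt{2^{-k}M\log\bigl(2+2^k(1+|t|\ell)/M\bigr)},
\]
which proves \eqref{eq: halving block}.

Suppose now that $|t|\ell\le M$; we may assume $t\neq0$. Let $\delta=2^r$, $r\in\Z$, satisfy $1\le|t|\delta<2$. Let $\xi$ be the least multiple of $\delta$ with $\xi\ge\alpha_{M+1}+\delta$, and $\xi'$ the greatest one with $\xi'\le\beta_n$. If $\xi\ge\xi'$, then $\ell<3\delta$ and the sum has modulus at most $|t|\ell<6$.

Otherwise, $[\xi,\xi')$ is a union of $M$-admissible intervals of length $\delta$. Partition it into the intervals $J$ that are maximal among the $M$-admissible intervals contained in it. They satisfy $\delta\le|J|\le\ell\le M\delta$ and $G(J)\subseteq\{M+1,\dots,n\}$. There are at most four of each length, since the dyadic parent of $J$ either is not admissible or is not contained in $[\xi,\xi')$. The maximal $M$-admissible interval containing $J$ has length at most $\ell$. Hence $J\in\mathcal W_{M,k}$ for some $k$ with $2^k\le\ell/|J|\le M$. Moreover, $1+|t||J|\le2|t||J|\le2M|J|/\ell\le 2M$. By \eqref{eq: layer low}, the sets $G(J)$ contribute
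\[
\ll\sum_J\bigl(1+\log(\ell/|J|)\bigr)^6(|J|/\ell)^{1/4}\sqrt M\ll\sqrt M.
\]

There are two kinds of remaining indices $j$. For the first kind, $\alpha_j<y\le\beta_j$ for an endpoint $y$ of some $J$. There is at most one such $j$ per endpoint, so these contribute $O(\log 2M)$. For the second kind, $[\alpha_j,\beta_j]$ lies in $[\alpha_{M+1},\xi)$ or in $[\xi',\beta_n]$, and these contribute at most $3\delta|t|<6$. This proves \eqref{eq: halving tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}(i)]
For $w>0$ let $Q(w)=\min\{y:F(\e^y)\ge w\}$. This function is positive, non-decreasing, and unbounded, and $Q(w)\le\log x$ if and only if $w\le F(x)$. Therefore
\[
\int_{(1,x]}u^{-\I t}\dif F(u)=\int_0^{F(x)}\e^{-\I tQ(w)}\dif w.
\]
Put $Y(w)=Q(\max\{w,j-1+2^{-j}\})$ for $j-1<w\le j$ and $j\geq 1$. Then $Y$ is non-decreasing and agrees with $Q$ outside a set of measure at most $1$.

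Fix a large integer $L$. For $r=L,L-1,\dots,0$ we define points $w_{r,i}\in((i-1)2^{-r},i2^{-r}]$, $1\le i\le2^rL$, starting with $w_{L,i}=i2^{-L}$. Given the points of level $r+1$, apply Lemma \ref{lem: halving} to
\[
\alpha_i=Y(w_{r+1,2i-1}),\qquad\beta_i=Y(w_{r+1,2i})\qquad(1\le i\le2^rL).
\]
Let $w_{r,i}=w_{r+1,2i-1}$ if $\eps_i=1$, and $w_{r,i}=w_{r+1,2i}$ if $\eps_i=-1$. For $M<n\le L$, the sums
\[
S_r=2^{-r}\sum_{2^rM<i\le2^rn}\e^{-\I tY(w_{r,i})}\qquad\text{satisfy}\qquad S_r-S_{r+1}=2^{-r-1}\sum_{2^rM<i\le2^rn}\eps_iv_i(t).
\]
Each interval $[\alpha_i,\beta_i]$ occurring here lies in some $[Q(j-1),Q(j)]$ with $M<j\le n$. From now on write
\[
\ell=Q(n)-Q(M),\qquad\Delta=\max_{M<j\le n}\bigl(Q(j)-Q(j-1)\bigr).
\]
We use Lemma \ref{lem: halving} with $2^rM$ and $2^rn$ in place of $M$ and $n$. It shows that $2^{r/2}(S_r-S_{r+1})$ obeys the bounds \eqref{eq: halving block} and \eqref{eq: halving tail} with the present $M$, $n$, $\ell$, $\Delta$, under the respective conditions. Summing over $r$, so does $S_0-S_L$.

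As $L\to\infty$, the Riemann sum $S_L$ tends to $\int_M^n\e^{-\I tY(w)}\dif w$. By a diagonal argument, along a subsequence each $Y(w_{0,j})$ converges to a limit
\[
y_j\in[Q(j-1+2^{-j}),Q(j)].
\]
We set $p_j=\e^{y_j}$. For all $M<n$ and all real $t$, the quantity
\[
D(M,n)=\sum_{M<j\le n}p_j^{-\I t}-\int_M^n\e^{-\I tY(w)}\dif w
\]
then satisfies
\begin{align}
D(M,n)&\ll\min\{1,|t|\Delta\}\sqrt{M\log(2+|t|\ell/M)}&&\text{if }n\le2M,\label{eq: block}\\
D(M,n)&\ll\sqrt M&&\text{if }|t|\ell\le M.\label{eq: tail}
\end{align}

The $p_j$ form a generalized prime system. They lie in the support of $\mathrm{d}F$, since this closed set contains all values of $\e^{Q}$. If $F$ is continuous, then $Q$ is strictly increasing and the $p_j$ are distinct. Furthermore, $F(x)\ge j$ implies $p_j\le x$, which in turn implies $F(x)>j-1$. Hence $\lfloor F(x)\rfloor\le\pi_{\MP}(x)\le\lceil F(x)\rceil$.

Let now $A\ge F$ be a majorant, $|t|\le T$, and $n=\lfloor F(x)\rfloor$. If $n\le1$, then $E(x,t)\ll1$. Otherwise $E(x,t)=D(1,n)+O(1)$ and $Q(n)\le\log x$. Take $R$ and $a_k$ as in \eqref{eq: def B}, and let $M_0$ be the least power of two exceeding $R$. By the maximality of $R$ we have $F(x\e^{-(R+1)/T})<R+1\le M_0$, so $T(\log x-Q(M_0))\le M_0$. If $n>M_0$, then \eqref{eq: tail} gives
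\[
D(M_0,n)\ll\sqrt{M_0}\ll B_A(x,T).
\]

It remains to estimate the blocks $D(M,\min\{2M,n\})$ with $M\le R$ and $M<n$. Let $k_M$ be the number of $k$ with $a_k\ge M$. Since $a_{k_M+1}<M\le R$, we have $F(x\e^{-2^{k_M}R/T})<M$, and so $T(\log x-Q(M))\le2^{k_M}R$. By \eqref{eq: block} and the trivial bound $2M$,
\[
D(M,\min\{2M,n\})\ll\sqrt{M\log(2R/M)}+\sqrt{M\min\{M,k_M\}}.
\]
The first terms add up to $O(\sqrt R)$. The second terms add up to at most
\[
\sum_{M\le R}\sqrt M\sum_{k\le\min\{M,k_M\}}\frac1{\sqrt k}=\sum_{k\ge1}\frac1{\sqrt k}\sum_{k\le M\le a_k}\sqrt M\ll\sum_{k:\,a_k\ge k}\sqrt{\frac{a_k}k}\ll B_A(x,T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: explicit}]
We may assume $t\ne0$. Take $A=F$ and $T=|t|$, and put $m=T\log x$. If $R=0$, then $B_A(x,T)=1$. Otherwise $1\le R\le\min\{F(x),m\}$, and $a_k=0$ as soon as $2^{k-1}R>m$. Thus $B_A(x,T)\ll\sqrt{R\log(1+m/R)}$. Since $r\log(1+m/r)$ increases with $r$, we obtain \eqref{eq: general}.

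If $x^{-\delta}F(x)$ is eventually non-decreasing, then $Q(j+1)-Q(j)\le\delta^{-1}\log(1+1/j)$ for large $j$. In \eqref{eq: block} we therefore have $\ell\ll_F1$ and $\Delta\ll_F1/M$, whence
\[
E(x,t)\ll_F1+\sum_{M<F(x)}\min\{1,|t|/M\}\sqrt{M\log(2+|t|/M)}.
\]
The sum is $O(\sqrt{|t|})$ in all cases, and it is $O\bigl(\sqrt{F(x)\log(1+|t|/F(x))}\bigr)$ if $F(x)\le|t|$. This gives \eqref{eq: regular}.
\end{proof}

\begin{remark}
The constant $1$ in the inequality $|\pi_{\MP}-F|<1$ of Theorem \ref{th: main}(i) cannot be lowered. Let $F(x)=\log x$, and suppose that $|\pi_{\MP}-F|\le\theta<1$. Then $j-\log p_j\in[1-\theta,\theta]$ for all $j$, so $(\log p_j)$ is not equidistributed modulo $1$. By Weyl's criterion, $E(x,2\pi h)=\Omega(\log x)$ for some integer $h\ge1$. On the other hand, $B_F(x,2\pi h)\ll_h1+\sqrt{\log x}$.
\end{remark}

\section{Optimality of the approximation}\label{sec: optimality}

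We now prove Theorem \ref{th: main}(ii) and Theorem \ref{th: Chebyshev}. Write $e(\theta)=\e^{2\pi\I\theta}$. For a finitely supported function $f$ on $\Z$, let $\widehat f(\theta)=\sum_rf(r)e(r\theta)$; its norms are taken on $\R/\Z$. We put $w_h(r)=\max\{0,1-|r|/h\}$, so that $K_h=\widehat{w_h}\ge0$ is the Fej\'er kernel. The first lemma supplies weights that cannot be rounded well to integers.

\begin{lemma}\label{lem: volume}
For every integer $h\ge1$ there is a function $\mu\colon\Z\to[0,1)$, supported in $|r|<h$, such that $\|\widehat\nu-\widehat\mu\|_1\ge\sqrt h/21$ for every finitely supported $\nu\colon\Z\to\Z$.
\end{lemma}

\begin{proof}
Let $N=2h-1$. For a real finitely supported $f$, put
\[
\Lambda_i(f)=\sum_{|r|<h}w_h(r)f(r)\Bigl(\cos\frac{2\pi ri}N+\sin\frac{2\pi ri}N\Bigr)\qquad(1\le i\le N).
\]
We have $|\Lambda_i(f)|\le\sqrt2\,|(K_h*\widehat f\,)(i/N)|$ and $\sum_iK_h(i/N-\theta)=N$ for all $\theta$. Hence $\sum_i|\Lambda_i(f)|\le\sqrt2N\|\widehat f\|_1$.

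The matrix formed by the trigonometric factors is $\sqrt N$ times an orthogonal matrix, and $\prod_{|r|<h}w_h(r)=(h!/h^h)^2\ge\e^{-N}$. As a map on $\R^N$, $(\Lambda_i)_i$ thus has determinant at least $(\sqrt N/\e)^N$ in modulus. It follows that the vectors $(f(r))_{|r|<h}$ with $\|\widehat f\|_1\le\sqrt N/21$ lie in a symmetric polytope of volume at most
\[
\frac{(2\sqrt2N^{3/2}/21)^N}{N!}\Bigl(\frac{\e}{\sqrt N}\Bigr)^N\le\Bigl(\frac{2\sqrt2\,\e^2}{21}\Bigr)^N<1.
\]
Its translates by $\Z^N$ do not cover $[0,1)^N$, and any uncovered point serves as $\mu$.
\end{proof}

When several such blocks of weights are placed at lacunary distances, their errors add up. The main point is that this remains true for approximating points placed anywhere on the half-line.

\begin{lemma}\label{lem: lacunary}
Let $h_0,\dots,h_L\le h$ be positive integers, and let $d=10h$. Let $\mu_l$ be given by Lemma \ref{lem: volume} for $h_l$, and set $\mu(v)=\sum_{l=0}^L\mu_l(v-4^ld)$. Then, for any finitely many real numbers $z_j\ge0$,
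\[
D\coloneqq\sup_{|\theta|\le1}\Bigl|\sum_je(z_j\theta)-\widehat\mu(\theta)\Bigr|\gg\sum_{l=0}^L\sqrt{h_l},
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
We may take $h$ to be an integer, as it is in our application, and we assume this throughout. We first move the points to the integers. Write $z_j=n_j+\eta_j$, with integers $n_j\ge0$ and $|\eta_j|\le1/2$. Since $\widehat\mu(0)=\widehat\mu(1)$,
\[
8\sum_j\eta_j^2\le\sum_j(1-\cos2\pi z_j)\le2D.
\]
For $0\le\theta\le1$, Taylor's formula gives
\[
(1-\theta)e(z_j\theta)+\theta e(z_j(\theta-1))=e(n_j\theta)+O(\eta_j^2),
\]
because the linear terms in $\eta_j$ cancel. Let $\nu(v)=\#\{j:n_j=v\}$ and $f=\nu-\mu$. As $\widehat\mu$ has period $1$, it follows that $\|\widehat f\|_\infty\ll D$.

Next we construct test functions. Given $\omega_0,\dots,\omega_L$ of modulus $1$, consider the Riesz product
\[
P(\theta)=\prod_{l=0}^L\bigl(1+\Re(\omega_le(4^l\theta))\bigr)=1+\sum_{q\ne0}\rho(q)e(q\theta)\ge0.
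\]
Here $\rho(4^l)=\omega_l/2$, $\rho(-4^l)=\overline{\omega_l}/2$, and $|\rho(q)|\le1/4$ for all other $q\neq0$. For $m\in\{h,2h\}$, let $V=2w_{2m}-w_m$. This function takes values in $[0,1]$, equals $1$ for $|r|\le m$, and vanishes for $|r|\ge2m$. For $\theta_0\in\R$, define
\[
W(v)=2\sum_{q\ne0}\rho(q)V(v-qd)\,e((v-qd)\theta_0).
\]
The summands have disjoint supports, so $|W|\le1$. Moreover, $\widehat W(\theta)=2(P(d\theta)-1)\widehat V(\theta+\theta_0)$. Since $K_m$ and $K_{2m}$ have degree less than $d$,
\[
\|\widehat W\|_1\le2\int_0^1(P(d\theta)+1)(2K_{2m}+K_m)(\theta+\theta_0)\dif\theta=12.
\]
By Parseval's identity,
\begin{equation}\label{eq: test}
\sum_vW(v)f(v)\ll D.
\end{equation}

We apply this twice. Let $U$ be the set of integers within distance $2h$ of some $4^ld$, $0\le l\le L$. Take first $m=h$, $\theta_0=0$, and all $\omega_l=1$. Then $0\le W\le1$, $W=1$ on the support of $\mu$, and $W\le1/2$ at all non-negative integers outside $U$. Therefore
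\begin{equation}\label{eq: outside}
\sum_{v\notin U}|f(v)|=\sum_{v\notin U}\nu(v)\le2\sum_v(1-W(v))\nu(v)=2\sum_v(1-W(v))f(v)\ll D.
\end{equation}

Let now $f_l(r)=f(4^ld+r)$ for $|r|\le2h$, and $f_l(r)=0$ otherwise. Take $m=2h$ and any $\theta_0$, and choose $\omega_l$ with $\omega_l\widehat{f_l}(\theta_0)=|\widehat{f_l}(\theta_0)|$. By \eqref{eq: test} and \eqref{eq: outside},
\[
\sum_{l=0}^L|\widehat{f_l}(\theta_0)|=\sum_{v\in U}W(v)f(v)\ll D.
\]
Each $f_l+\mu_l$ is integer-valued. Integrating over $\theta_0$ and applying Lemma \ref{lem: volume} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}(ii)]
Write $B=B_A(x,T)$. As $B\le1+2R$, we may assume $R\ge140$; otherwise $F=A-A(1)$ will do, provided $c$ is small. Let $K$ be the largest $k$ with $a_k\ge k$, and redefine $a_k=0$ for $k>K$. Set
\[
b_k=\sum_{i\ge k}\frac{a_i-a_{i+1}}i,\qquad c_k=\sqrt{\frac{a_k}k}.
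\]
Both sequences are non-increasing. We have $\sum_{i\ge k}b_i\le a_k$, and $1\le b_k\le R$ for $k\le K$. From $b_k\ge(a_k-a_{4k})/(4k)$ we get $\sqrt{b_k}\ge c_k/2-c_{4k}$. Since $\sum_kc_{4k}\le\frac14\sum_kc_k$,
\begin{equation}\label{eq: b}
\sum_{l\ge0}\sqrt{b_{2l+1}}\ge\frac12\sum_{k\ge1}\sqrt{b_k}\ge\frac18\sum_{k\ge1}c_k\ge\frac{B-1}8.
\end{equation}

Take $\mu$ from Lemma \ref{lem: lacunary}, with $h=\lfloor R/70\rfloor$ and $h_l=\lceil b_{2l+1}/140\rceil\le h$ for $2l+1\le K$. Its $l$-th block has mass at most $2h_l-1\le b_{2l+1}$ and lies in $0<v<11\cdot4^lh<4^lR/(2\pi)$. Define $F$ on $[1,x]$ by placing the mass $\mu(v)$ at $x\e^{-2\pi v/T}$. The $l$-th block is then placed in $(u_l,x)$, where $u_l=x\e^{-4^lR/T}$. Here $u_l\ge1$, because $A(u_l)\ge a_{2l+1}>0$. If $u\le x$ and $l$ is the least index whose block has an atom in $(1,u]$, then
\[
F(u)\le\sum_{k\ge2l+1}b_k\le a_{2l+1}\le A(u_l)\le A(u).
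\]
Setting $F(u)=F(x)+A(u)-A(x)$ for $u>x$, we obtain a template $F\le A$.

Given any $\MP$, put $z_j=\frac T{2\pi}\log(x/p_j)$ for $p_j\le x$. Then
\[
|E(x,\theta T)|=\Bigl|\sum_je(z_j\theta)-\widehat\mu(\theta)\Bigr|.
\]
Lemma \ref{lem: lacunary} and \eqref{eq: b} give $\sup_{|t|\le T}|E(x,t)|\gg B-1$. Finally, spread each atom in $(1,x)$ uniformly over a sufficiently short interval to its right. This makes $F$ continuous on $[1,x]$, preserves $F\le A$, and changes $E(x,t)$ by at most $1/2$ for $|t|\le T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: Chebyshev}]
For the upper bound, choose $C_0$ such that $F(u)\le A(u)\coloneqq C_0u/\log(u+1)$ for $u\ge1$. By Theorem \ref{th: main}(i), it suffices to show $B_A(x,T)\ll_{C_0}\Phi(x,T)$, and we may assume $R\ge1$. We have $A(u\e^{-w})\ll\e^{-w/2}A(u)$ for $u>0$ and $w\ge0$. Hence $R\ll X\e^{-R/(2T)}$. This gives $R\ll X$, and also $R\ll T\log(2X/T)$ if $T\le X$. Since $A(x\e^{-2R/T})<R+1$, we also have
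\[
a_k\ll R\exp\bigl(-(2^{k-2}-1)R/T\bigr)\qquad(k\ge2).
\]
Therefore $B_A(x,T)\ll\min\bigl\{R,\sqrt{R\log(2+T/R)}\bigr\}$. This expression increases with $R$, and our bounds for $R$ show that it is $O(\Phi(x,T))$.

For the converse, let $C_0=1$ and let $x$ be large. Then $A(x\e^{-w})\ge X\e^{-w}$ for $0\le w\le\log x$. If $T\le X$, the number $w=\frac14\log(2X/T)$ satisfies $X\e^{-w}=T\e^{3w}/2\ge Tw$, so $R\ge\lfloor Tw\rfloor$. If $T>X$, then $\lfloor X/\e\rfloor\le R\le X$, and $a_k\ge\lfloor X/\e\rfloor$ whenever $2^{k-1}\le T/X$. In both cases $B_A(x,T)\gg\Phi(x,T)$.

Let $F_i\le A$ be the continuous template that Theorem \ref{th: main}(ii) provides for $(x_i,T_i)$, and write $\Phi_i=\Phi(x_i,T_i)$. Then $\Phi_i\to\infty$. Considering a system with no primes in $(1,x_i]$, we see that $F_i(x_i)\to\infty$ as well. After passing to a subsequence, we may assume that $x_i$ increases, that $A(x_{i-1})=o(\Phi_i)$, and that $F_i(x_i)\ge2A(x_{i-1})$.

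For $i\ge2$, choose $x_i'\in[x_{i-1},x_i)$ with $F_i(x_i')=A(x_{i-1})$. Let $\mathrm{d}F=\mathrm{d}F_i$ on each $(x_i',x_i]$, and $\mathrm{d}F=0$ elsewhere. This defines a continuous template. By induction, $F\le F_i$ on $[x_i',x_i]$ and $F\le A$ everywhere. The total variation of $\mathrm{d}F-\mathrm{d}F_i$ on $[1,x_i]$ is at most $2A(x_{i-1})=o(\Phi_i)$, so the lower bound for $F_i$ carries over to $F$.
\end{proof}

\section{The minimal growth of Beurling zeta functions to the left of the critical line}\label{sec: zeta}

Let $\Pi_{\MP}(x)=\sum_{k\ge1}\pi_{\MP}(x^{1/k})/k$ be the Riemann prime counting function, and write $s=\sigma+\I t$. As in \cite[Section 3]{BV}, we use the functions
\[
\Li(x)=\int_1^x\frac{1-u^{-1}}{\log u}\dif u,\qquad\li(x)=\sum_{n=1}^\infty\frac{(\log x)^n}{n!\,n\,\zeta(n+1)},
\]
which are related by $\Li(x)=\sum_{k\ge1}\li(x^{1/k})/k$. If $\Pi_{\MP}(x)=\Li(x)+O(x^\alpha)$ with $0\le\alpha<1$, then
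\[
Z(s)=\log\zeta_{\MP}(s)-\log\frac s{s-1}=\int_1^\infty u^{-s}\dif(\Pi_{\MP}-\Li)(u)
\]
continues analytically to $\sigma>\alpha$. Hilberdink \cite{Hilberdink} showed that the primes and the integers of a discrete system cannot both have error exponents below $1/2$. In line with this, the zeta function of the very regular system of \cite[Theorem 3.1]{BV} has infinite order in $0<\sigma<1/2$; see \cite[Remark 3.4]{BV}. We determine exactly how much growth is unavoidable.

\begin{theorem}\label{th: zeta}
There is a generalized prime system with $\Pi_{\MP}(x)=\Li(x)+O(\log\log x)$ such that, for every fixed $0<\sigma<1/2$,
\begin{equation}\label{eq: zeta upper}
\log\zeta_{\MP}(\sigma+\I t)\ll_\sigma\frac{|t|^{1/2-\sigma}}{(\log|t|)^\sigma}\qquad(|t|\ge3).
\end{equation}
Conversely, if $0\le\alpha<\sigma<1/2$, every generalized prime system with $\Pi_{\MP}(x)=\Li(x)+O(x^\alpha)$ satisfies
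\begin{equation}\label{eq: zeta lower}
\log|\zeta_{\MP}(\sigma+\I t)|=\Omega\biggl(\frac{|t|^{1/2-\sigma}}{(\log|t|)^\sigma}\biggr)\qquad(|t|\to\infty).
\end{equation}
\end{theorem}

\begin{proof}
Following \cite{BV}, we discretize $F=\li$. Since $x\li'(x)\asymp\li(x)\asymp x/\log x$ for large $x$, the bound \eqref{eq: regular} applies. In the series
\[
\Pi_{\MP}(x)-\Li(x)=\sum_{k\ge1}\frac{(\pi_{\MP}-\li)(x^{1/k})}k,
\]
every term is $O(1/k)$, and the terms with $x^{1/k}<p_1$ are $O(k^{-2}\log x)$. The sum is thus $O(\log\log x)$.

For $\sigma>0$, put
\[
Z_1(s)=\int_1^\infty u^{-s}\dif(\pi_{\MP}-\li)(u)=\sigma\int_1^\infty E(u,t)u^{-\sigma-1}\dif u.
\]
Estimating the first integral trivially gives $Z_1(s)\ll1/\sigma$ for $\sigma\ge2$. Hence $Z(s)=\sum_{k\ge1}Z_1(ks)/k$ throughout $\sigma>0$, and the terms with $k\ge2/\sigma$ contribute $O_\sigma(1)$.

Fix $\sigma<\vartheta<1/2$, and let $x_0=|t|\log|t|$. For $u\le x_0$ and any $\eps>0$, we have $\li(u)\ll_\eps|t|(u/x_0)^{1-\eps}$. For $k<2/\sigma$, the bound \eqref{eq: regular} therefore yields
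\[
E(u,kt)\ll_{\sigma,\vartheta}1+\sqrt{|t|}\min\{1,u/x_0\}^{\vartheta}\qquad(u\ge1).
\]
Using $u^{-k\sigma}\le u^{-\sigma}$, we get $Z_1(ks)\ll_\sigma1+\sqrt{|t|}\,x_0^{-\sigma}$ for these $k$. This proves \eqref{eq: zeta upper}.

The converse is a mean square argument, in the spirit of \cite{Hilberdink}. Let $\phi(y)=\max\{0,1-|y|\}$. Its Fourier transform $\widehat\phi(\xi)=\int\phi(y)\e^{-\I\xi y}\dif y$ is real, even, and $O((1+\xi^2)^{-1})$. For $T\ge1$, set
\[
U(y)=\int_1^\infty\phi\bigl(T(y-\log u)\bigr)u^{-\sigma}\dif(\Pi_{\MP}-\Li)(u).
\]
This function vanishes for $y\le-1$, and integration by parts shows $U(y)\ll_T\e^{(\alpha-\sigma)y}$. Its Fourier transform is $T^{-1}\widehat\phi(t/T)Z(\sigma+\I t)$, as one sees by analytic continuation of its Laplace transform. Suppose that \eqref{eq: zeta lower} fails. Plancherel's theorem for $U(y)+U(-y)$ then gives, as $T\to\infty$,
\begin{equation}\label{eq: mean square}
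\int_1^\infty U(y)^2\dif y\ll\frac1{T^2}\int_{\R}\widehat\phi(t/T)^2\bigl(\Re Z(\sigma+\I t)\bigr)^2\dif t=o\bigl((T\log T)^{-2\sigma}\bigr).
\end{equation}

Take $T=Kx/\log x$, with a constant $K\ge1$ and $x$ large, and let $I=[\log x,\log4x]$. Write $U=U_1-U_2$, where $U_1$ and $U_2$ are the contributions of $\Pi_{\MP}$ and $\Li$. On $I$ we have $U_2\ll x^{-\sigma}/K$. Since $\pi_{\MP}(x)\sim x/\log x$ and all terms of $U_1$ are non-negative,
\[
\int_IU_1(y)^2\dif y\ge\frac2{3T}\sum_{2x<p_j\le3x}p_j^{-2\sigma}\gg\frac{x^{-2\sigma}}K.
\]
The implied constants in these two estimates do not depend on $K$. Fixing $K$ large enough, we obtain $\int_IU^2\gg x^{-2\sigma}\gg(T\log T)^{-2\sigma}$, which contradicts \eqref{eq: mean square}.
\end{proof}

\begin{remark}
The optimality in Theorems \ref{th: Chebyshev} and \ref{th: main} concerns the class of all templates below a given majorant. A particular template may admit a better approximation, as \eqref{eq: regular} shows for $F=\li$ and $|t|=o(\li(x))$. We do not know whether the logarithm in \eqref{eq: regular} can be reduced for this particular template when $|t|/\li(x)\to\infty$ and $|t|$ is at most a power of $x$.
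\end{remark}

\end{document}
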